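# The Mayberry–Murasugi formula for all finite branched covers of closed oriented 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formula of Mayberry–Murasugi and Porti gives the order of $H_1(N)$ when $N$ is an abelian cover of an integral homology sphere, branched over a link. It gives no information about torsion when $b_1(N)>0$. We prove an exact formula for $|\mathrm{Tor}\,H_1(N)|$ without any of these restrictions. It is a product over representations of the monodromy group, times the square of one lattice index, and we show that this index cannot be eliminated. As an application, we prove Greenberg's polynomial growth law for all $\mathbb Z_p^r$-towers of links with bounded first Betti number, and show that the law fails for a $\mathbb Z_p^2$-tower over a link in $S^3$.

## 1. Previous results and what is new

Fox [Fo] computed the order of the homology of cyclic branched covers of knots in $S^3$. Hosokawa–Kinoshita [HK] treated cyclic covers of links, and Mayberry–Murasugi [MM] treated abelian covers. Building on Turaev [Tu], Porti [Po] proved the following. If $N$ is an abelian cover of an integral homology sphere, with group $G$ and branched over a link $L$, then

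$$|H_1(N)|=|G|\;\prod_{\chi\ne1}|\Delta_{L_\chi}(\chi)|\Big/\prod_{L_\chi\text{ a knot}}|1-\chi(m_\chi)|.\tag{1}$$

Here $\chi$ runs over the characters of $G$, $L_\chi$ is the sublink on whose meridians $\chi$ is nontrivial, and $m_\chi$ is the meridian of the knot $L_\chi$. An infinite group is assigned order $0$.

Outside this setting, the best results I know are the following.

- Sakuma [Sa] and Hillman–Sakuma [HS] describe the Betti numbers of abelian covers, and their homology away from the primes dividing $|G|$.
- Kadokami–Mizusawa [KM] treat cyclic covers of rational homology spheres.
- Sakuma [Sa] and Litherland [Li] determine the 2-torsion for special families of $(\mathbb Z/2)^k$-covers branched over graphs.
- For abelian covers with $b_1>0$, the growth of torsion is studied in [SW], [Le] and [Ra].
- Tateno–Ueki [TU] use (1) to prove Greenberg's exact growth law for $\mathbb Z_p^r$-towers of rational homology spheres over an *integral* homology sphere. Over a rational homology sphere they obtain an asymptotic formula, assuming that the link does not decompose in the tower.

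**What is new.** Theorem A removes four hypotheses from (1) at once. The base is any closed oriented 3-manifold, the cover may be non-abelian and irregular, the branch set may be a graph, and $b_1(N)$ may be positive. The formula is exact at every prime.

Theorems B and C express its factors by determinants and by Alexander ideals. Theorem C contains (1) and corrects the extension to graphs proposed in [Po, §6.1]. Theorem D extends the exact formula of [TU]. Theorem E shows that neither the index in Theorem A nor the hypothesis in Theorem D can be dropped.

## 2. Statements

Let $N\to M$ be a PL branched cover of degree $d$ between closed connected oriented 3-manifolds. Let $\Gamma\subset M$ be a finite graph containing the branch set. Each circle component of $\Gamma$ is given a vertex.

The group $\pi=\pi_1(M\setminus\Gamma)$ acts on a fibre $X$ through a transitive permutation group $G$. The *local group* at $x\in\Gamma$ is $\pi_x=\pi_1(B_x\setminus\Gamma)$, where $B_x$ is a small ball about $x$. Its image in $G$ is defined up to conjugacy. We write $G_v$ for this image at a vertex $v$, and $G_e$ along an edge $e$. The group $G_e$ is generated by the image of a meridian $m_e$.

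Give $\mathbb Q[X]$ its standard inner product. Let $\mathbb Q[X]=\bigoplus_{j\ge0}V_j$ be its isotypic decomposition, with $V_0$ the trivial representation. Put

$$T_j=\text{the orthogonal projection of }\mathbb Z[X]\text{ to }V_j,\qquad S_j=\mathbb Z[X]\cap V_j,\qquad T'=\bigoplus_{j\geq 0}T_j.$$

Thus $S_j$ is the dual lattice $T_j^*$.

**Alexander factors.** For a $G$-lattice $T$ with $V=T\otimes\mathbb Q$, define

$$A(T)=H_1(\pi;T)\big/\langle m_e\otimes t:\ e\text{ an edge},\ t\in T^{G_e}\rangle,$$

$$W(T)=\{x\in(V/T)^G:\ x\in(V^{G_v}+T)/T\text{ for every vertex }v\}.$$

The first group is computed by Fox calculus. The second depends only on finite group data. Writing $T_G$ for the coinvariants, put

$$a_j=\frac{|\mathrm{Tor}\,A(T_j)|}{|(T_j)_G|\,|W(T_j)|}\qquad(j\ge1).$$

**Lattice factors.** Let $H^1_{ur}(\cdot)\subset H^1(\pi;\cdot)$ consist of the classes that vanish on every local group. Define two lattices $P^-(T)\subset P^+(T)$ in $H^1_{ur}(V)$ by

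$$P^-(T)=\text{image of }H^1_{ur}(T),\qquad P^+(T)=H^1_{ur}(V)\cap\text{image of }H^1(\pi;T).$$

We will see that $\bigoplus_jP^+(S_j)\subset H^1(N;\mathbb Z)\subset\bigoplus_jP^-(T_j)$. Put

$$D_j=[P^-(T_j):P^+(S_j)],\qquad Q=\Big[H^1(N;\mathbb Z):\bigoplus_{j\ge0}P^+(S_j)\Big].$$

**Vertex factor.** For $H\le G$ let $\iota(H)=[T'^H:\mathbb Z[X]^H]$, and put

$$\kappa=\prod_e\frac{\iota(G_e)}{\iota(1)}\Big/\prod_v\frac{\iota(G_v)}{\iota(1)}.$$

If $\Gamma$ is a link, the edge and vertex terms cancel along each component, so $\kappa=1$.

**Theorem A.** *For every such cover,*

$$|\mathrm{Tor}\,H_1(N)|=Q^2\,\kappa\;d^{\,1-b_1(M)}\;|\mathrm{Tor}\,H_1(M)|\;\prod_{j\ge1}\frac{a_j}{D_j}.$$

*Both $Q$ and $\prod_jD_j$ divide $|G|^{b_1(N)}$. In particular, they equal $1$ if $b_1(N)=0$.*

The integer $Q$ is an analogue of the unit index in Kuroda's class number formula [Ku]. Compare also the regulator constants of [BP].

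### Non-abelian covers of links

Suppose that $\Gamma=L$ is a link. The manifold $M$ has an open book with connected binding [My], and $L$ can be isotoped to a closed braid in it [Sk], [Pa]. For $S^3$ one can use an ordinary closed braid.

The punctured page has free fundamental group

$$F=\langle\alpha_1,\beta_1,\dots,\alpha_g,\beta_g,x_1,\dots,x_\ell\rangle,$$

with boundary word $\omega=\prod_i[\alpha_i,\beta_i]\prod_ix_i$. The monodromy $h\in\mathrm{Aut}\,F$ fixes $\omega$ and sends each $x_i$ to a conjugate of some $x_{i'}$. We have $\pi=\langle F\mid h(y)=y\rangle$.

Let $V$ be a summand of $\mathbb Q[X]$ or $\mathbb C[X]$ with $V^G=0$. Let $U$ be the space of cocycles $u:F\to V$ with $u(x_i)\in(x_i-1)V$ for all $i$. This condition is invariant under conjugation of $x_i$, so there is a complex

$$V\xrightarrow{\delta_0}U\xrightarrow{\delta_1}U\xrightarrow{\delta_2}V,\qquad(\delta_0v)(y)=yv-v,\quad\delta_1u=u\circ h-u,\quad\delta_2u=u(\omega).\tag{2}$$

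The map $\delta_0$ is injective, and we will see that $\delta_2$ is surjective. Choose a left inverse $\delta_0^-$ and a right inverse $\delta_2^-$, and set

$$\Delta(V)=\det(\delta_1+\delta_2^-\delta_0^-).$$

The map $u\mapsto u\circ h$ is a twisted Burau map (cf. [Co]) restricted to parabolic cocycles (cf. [DW]).

**Theorem B.** *Suppose that $\Gamma$ is a link. Let $n_\rho$ be the multiplicity in $\mathbb C[X]$ of an irreducible constituent $\rho$. Then, with the convention of (1),*

$$|H_1(N)|=d\;|H_1(M)|\prod_{\rho\ne1}|\Delta(\rho)|^{n_\rho}.$$

For example, take the irregular 3-fold cover of the trefoil, viewed as a closed 2-braid. Then $\delta_0$ and $\delta_2$ are isomorphisms and $\Delta(\rho)=\det(\rho(x_1x_2)-1)^{-1}=1/3$. Hence $|H_1(N)|=1$. Evaluating the twisted Alexander polynomial at $1$ would not give this answer, since that polynomial is $1-t^2$.

### Abelian covers

Suppose that $G$ is abelian, and that $\Gamma$ is either a link or exactly the branch set. Each $G_v$ acts faithfully on a 2-sphere, preserving orientation. So each vertex is either bivalent, or trivalent with $G_v=(\mathbb Z/2)^2$. In the second case the three meridians map to the three involutions. Let $v_3$ be the number of trivalent vertices.

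For a character $\chi\neq1$, the edges with $\chi(m_e)\ne1$ therefore form a link $L_\chi$. Let $E_1\subset E_2\subset\cdots$ be the Alexander ideals of $\pi_1(M\setminus L_\chi)$. Thus $E_k$ is generated by the $(g-k)$-minors of the Fox matrix of a presentation with $g$ generators. We use the following notation.

- $\mathfrak E_\chi=\chi(E_{b_\chi+1})\subset\mathbb Z[\chi]$ is the first nonzero ideal among the $\chi(E_k)$. This also defines $b_\chi\ge0$.
- $\Phi_\chi$ is the cyclotomic polynomial whose index is the order of $\chi$.
- $\varepsilon_\chi=1$ if $L_\chi\neq\emptyset$, and $\varepsilon_\chi=2$ otherwise.
- $c_\chi=[P^+(\mathbb Z[\chi]):P^-(\mathbb Z[\chi])]$. It equals $1$ if $b_\chi=0$.

**Theorem C.** *We have $b_1(N)=b_1(M)+\sum_{\chi\ne1}b_\chi$ and*

$$|\mathrm{Tor}\,H_1(N)|=Q^2\;2^{v_3|G|/8}\;|G|^{1-b_1(N)}\;|\mathrm{Tor}\,H_1(M)|\prod_{[\chi]\ne1}\frac{c_\chi\,|\mathrm{disc}\,\mathbb Q(\chi)|^{b_\chi}\,\mathrm{Norm}(\mathfrak E_\chi)}{\Phi_\chi(1)^{\varepsilon_\chi}},$$

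*where $[\chi]$ runs over Galois conjugacy classes of characters.*

In [Po, §6.1], formula (1) is said to extend to graphs, and no vertex factor is given. For the $(\mathbb Z/2)^2$-cover $S^3\to S^3$ branched over the planar theta curve, the right side of (1) is $1/2$. The missing factor is $2^{v_3|G|/8}=2$.

### Towers and sharpness

Let $p$ be a prime and $L\subset M$ a link. Let $\phi:\pi_1(M\setminus L)\to\mathbb Z_p^r$ be a homomorphism with dense image, where $r\ge1$. Let $N_n$ be the associated branched $(\mathbb Z/p^n)^r$-cover, and put $e_n=\mathrm{ord}_p|\mathrm{Tor}\,H_1(N_n)|$. Greenberg conjectured that the analogue of $e_n$ for number fields is eventually a polynomial in $p^n$ and $n$; see [CM, §7].

**Theorem D.** *If $b_1(N_n)$ is bounded, then $e_n=P(p^n,n)$ for all large $n$, where $P\in\mathbb Q[x,y]$ has total degree at most $r$ and degree at most $1$ in $y$.*

**Theorem E.**

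1. *There are two $(\mathbb Z/2)^2$-covers of $S^3$, branched over links, with the following properties. The groups $H_1(S^3\setminus L_\chi;\mathbb Z[\chi])$ agree for every $\chi$, as do all factors in Theorem C other than $Q^2$. The torsion orders are $256$ and $64$.*
2. *For every prime $p$ there is a $\mathbb Z_p^2$-tower over a link in $S^3$ such that, for $n\ge1$,*
$$e_n=2(n+p+1)p^n-\begin{cases}2p+2,&n\text{ even},\\4p,&n\text{ odd}.\end{cases}$$
*This sequence is not eventually a polynomial in $p^n$ and $n$.*

## 3. Proof of Theorem A

Porti decomposes the chain complex of $N$ over $\mathbb C$. We decompose it over $\mathbb Z$ up to finite index, and use duality to control the indices.

Triangulate $M$ with $\Gamma$ as a subcomplex. Let $Y\to M$ be the Fox completion of the regular $G$-cover of $M\setminus\Gamma$. It is a connected simplicial $G$-complex, though not necessarily a manifold. The stabilizer $G_\sigma$ of a simplex over $\sigma$ is the image of the local group at an interior point of $\sigma$. It is trivial if $\sigma\not\subset\Gamma$. For a $G$-module $T$, put

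$$C^k(T)=\mathrm{Hom}_G(C_k(Y),T)\cong\bigoplus_{\dim\sigma=k}T^{G_\sigma},$$

and let $\mathcal H^k(T)$ denote the cohomology of this complex. If $H$ is the stabilizer of a point of $X$, then $N=Y/H$. Hence

$$\mathcal H^*(\mathbb Z[X])=H^*(N;\mathbb Z).$$

**Lemma 1.** *There are isomorphisms, natural in $T$,*

$$\mathcal H^0(T)=T^G,\qquad\mathcal H^1(T)=H^1_{ur}(T),\qquad\mathcal H^2(T)=A(T),\qquad\mathcal H^3(T)=T_G.$$

*If $T$ is a lattice with $T^G=0$, then $\mathrm{Tor}\,\mathcal H^1(T)\cong W(T)$.*

*Proof.* The complex $C^*(T)$ is the simplicial cochain complex of the direct image on $M$ of the local system $T$ on $M\setminus\Gamma$. The first higher direct image has stalk $H^1(\pi_x;T)$ at $x\in\Gamma$ and vanishes elsewhere. The low-degree Leray sequence gives the statements about $\mathcal H^0$ and $\mathcal H^1$.

The cochains that vanish over $\Gamma$ form a subcomplex. Its cohomology is $H^k_c(M\setminus\Gamma;T)\cong H_{3-k}(M\setminus\Gamma;T)$. The quotient complex lives in degrees $0$ and $1$. Therefore $\mathcal H^3(T)=T_G$, and $\mathcal H^2(T)$ is the quotient of $H_1(\pi;T)$ by the image of the connecting map.

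Consider the cochain with value $t\in T^{G_e}$ on one 1-simplex of an edge $e$. Its coboundary is supported on the triangles around that simplex, and is Poincaré dual to $\pm m_e\otimes t$. Thus $\mathcal H^2(T)=A(T)$.

If $T^G=0$, the coboundary is injective on $C^0(V)$, so

$$\mathrm{Tor}\,\mathcal H^1(T)=\{c\in C^0(V):\delta c\in C^1(T)\}/C^0(T).$$

Since $Y$ is connected, such a cochain $c$ is constant modulo $T$. Equivariance shows that the constant lies in $W(T)$. Conversely, an element of $W(T)$ lifts to such a cochain, one orbit of vertices at a time. For a vertex of the triangulation inside an edge $e$, use that $G_e$ is contained in a conjugate of $G_v$, where $v$ is an endpoint of $e$. ∎

**Lemma 2.** *We have $P^+(\mathbb Z[X])=P^-(\mathbb Z[X])=H^1(N;\mathbb Z)$. If $T$ is a $G$-lattice spanning a summand $V$ of $\mathbb Q[X]$, the Kronecker pairing identifies $\mathrm{Hom}(A(T),\mathbb Z)$ with $P^+(T^*)$.*

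*Proof.* By Shapiro's lemma, $H^1(\pi;\mathbb Z[X])$ and the groups $H^1(\pi_x;\mathbb Z[X])$ are torsion-free. The first assertion now follows from Lemma 1.

By universal coefficients, $\mathrm{Hom}(H_1(\pi;T),\mathbb Z)$ is the image of $H^1(\pi;T^*)$ in $H^1(\pi;V)$. It remains to show that the subspace $A(V)^*\subset H^1(\pi;V)$ annihilating the meridian cycles equals $H^1_{ur}(V)$.

It contains $H^1_{ur}(V)$, because meridian cycles come from local groups. For $V=\mathbb Q[X]$, the two spaces have dimensions $b_2(N)$ and $b_1(N)$, so they are equal. Both constructions commute with direct sums, so equality holds for every summand. ∎

The inclusions $\bigoplus S_j\subset\mathbb Z[X]\subset T'$ now give

$$\bigoplus_jP^+(S_j)\subset H^1(N;\mathbb Z)\subset\bigoplus_jP^-(T_j).$$

The first index is $Q$. Call the second $Q'$, so that $QQ'=\prod_{j\ge0}D_j$.

The central idempotents of $\mathbb Q[G]$ lie in $|G|^{-1}\mathbb Z[G]$, so $|G|T_j\subset S_j$. Hence $QQ'$ divides $|G|^{b_1(N)}$, which proves the divisibility assertions. Also $S_0=dT_0$ and $\mathcal H^*(T_0)\cong H^*(M;\mathbb Z)$, so $D_0=d^{\,b_1(M)}$.

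Let $g:B\to B'$ be a homomorphism of finitely generated abelian groups with finite kernel and cokernel. Put

$$z(g)=\frac{|\mathrm{coker}\,g|}{|\ker g|}=[B'/\mathrm{Tor}:\text{image of }B]\cdot\frac{|\mathrm{Tor}\,B'|}{|\mathrm{Tor}\,B|}.$$

We compute $z$ for the maps $g_k:H^k(N;\mathbb Z)\to\mathcal H^k(T')$ induced by $\mathbb Z[X]\subset T'$.

- The map $g_0$ is the inclusion $S_0\subset T_0$, so $z(g_0)=d$.
- By Lemma 1, $z(g_1)=Q'\prod_{j\ge1}|W(T_j)|$.
- By Lemma 2, the $\mathbb Z$-dual of $g_2$ is the inclusion $\bigoplus P^+(S_j)\subset H^1(N;\mathbb Z)$. Therefore
$$Q=[A(T')/\mathrm{Tor}:\text{image of }A(\mathbb Z[X])].\tag{3}$$
Poincaré duality for $M$ and $N$ then gives
$$z(g_2)=Q\,\frac{|\mathrm{Tor}\,H_1(M)|\prod_{j\ge1}|\mathrm{Tor}\,A(T_j)|}{|\mathrm{Tor}\,H_1(N)|}.$$
- The map $\mathbb Z[X]_G\to T_0$ is an isomorphism, so $z(g_3)=\prod_{j\ge1}|(T_j)_G|$.

The quotient $C^*(T')/C^*(\mathbb Z[X])$ is a complex of finite groups. Its long exact sequence gives

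$$\frac{z(g_0)z(g_2)}{z(g_1)z(g_3)}=\prod_\sigma\iota(G_\sigma)^{(-1)^{\dim\sigma}}=\kappa^{-1}.$$

For the last equality, divide every factor by $\iota(1)$. This does not change the product, since $M$ has Euler characteristic $0$. Only the simplices in $\Gamma$ then contribute. Their signed count is $1$ for each vertex and $-1$ for each open edge.

Substituting the four values of $z(g_k)$, together with $Q'=Q^{-1}d^{\,b_1(M)}\prod_{j\ge1}D_j$, proves Theorem A. ∎

## 4. Proof of Theorem B

Fix $j\ge1$, and write $V=V_j$ and $T=T_j$. Let $U_{\mathbb Z}\subset U$ consist of the cocycles with values in $T^*$. Then (2) restricts to a complex of lattices

$$K:\qquad T^*\to U_{\mathbb Z}\to U_{\mathbb Z}\to T^*$$

in degrees $0,\dots,3$. We identify the three terms of $a_j$ in this complex.

**The map $\delta_0$.** We have $\mathrm{Tor\,coker}\,\delta_0\cong(V/T^*)^G$. This is the Pontryagin dual of $T_G$.

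**The map $\delta_1$.** Put $k=2g+\ell$ and $C=T^{2g}\oplus\bigoplus_iT/T^{x_i}$. The presentation of $\pi$ shows that $A(T)$ is the middle homology of

$$T^k\xrightarrow{\partial}C\to T.$$

Hence $\mathrm{Tor}\,A(T)=\mathrm{Tor\,coker}\,\partial$.

Since $(x_i-1)V=(V^{x_i})^\perp$, evaluation on the generators identifies $U_{\mathbb Z}$ with $C^*$. This is a direct summand of $(T^*)^k$ as an abelian group. The transpose of $\partial$ is $\delta_1$ followed by the inclusion into $(T^*)^k$. Therefore

$$|\mathrm{Tor\,coker}\,\delta_1|=|\mathrm{Tor}\,A(T)|,\qquad H^1(K)\otimes\mathbb Q\cong A(V)^*.$$

**The map $\delta_2$.** The Pontryagin dual of $\mathrm{coker}\,\delta_2$ consists of the $x\in V/T$ that annihilate $u(\omega)$ for all $u\in U_{\mathbb Z}$. Expand $u(\omega)$ by the cocycle rule. The values of $u$ on the generators are independent, so we can treat the factors of $\omega$ from left to right.

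For a commutator,

$$u([\alpha,\beta])=(1-\alpha\beta\alpha^{-1})u(\alpha)+(1-[\alpha,\beta]\alpha^{-1})\,\alpha u(\beta).$$

The elements $\alpha\beta\alpha^{-1}$ and $[\alpha,\beta]\alpha^{-1}$ are the conjugates of $\beta$ and $\alpha^{-1}$ by $\alpha\beta$. They therefore generate $\langle\alpha,\beta\rangle$. So $x$ annihilates all these values exactly when it is fixed by $\alpha$ and $\beta$.

For a factor $x_i$, the element $x$ annihilates $T^*\cap(V^{x_i})^\perp$ exactly when $x\in(V^{x_i}+T)/T$. This implies that $x_i$ fixes $x$.

At each step the preceding factors of $\omega$ already fix $x$, so they do not affect the next condition. Thus the dual of $\mathrm{coker}\,\delta_2$ is $W(T)$. This group is finite, so $\delta_2$ is surjective for $V$ and for each of its complex summands.

**The determinant.** Choose volume forms on $V$ and $U$. They induce volume forms on $U/\delta_0V$ and on $\ker\delta_2$. With respect to the decompositions

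$$U=\delta_0V\oplus\ker\delta_0^-\quad\text{and}\quad U=\delta_2^-V\oplus\ker\delta_2,$$

the map $\delta_1+\delta_2^-\delta_0^-$ is block diagonal. Consequently, up to sign, $\Delta(V)$ is the determinant of the map $U/\delta_0V\to\ker\delta_2$ induced by $\delta_1$.

The same description holds for complex summands. It shows that $|\Delta|$ does not depend on the chosen inverses, and hence is multiplicative under direct sums. It also shows that $\Delta(V)\neq0$ exactly when $A(V)=0$.

Assume that $A(V)=0$, and normalize the volumes so that $T^*$ and $U_{\mathbb Z}$ have covolume $1$. The image of $U_{\mathbb Z}$ in $U/\delta_0V$ has covolume $|H^1(K)|$. The lattice $U_{\mathbb Z}\cap\ker\delta_2$ has covolume $|H^3(K)|^{-1}$, and it contains $\delta_1U_{\mathbb Z}$ with index $|H^2(K)|$. Hence

$$|\Delta(V_j)|=\frac{|H^2(K)|}{|H^1(K)|\,|H^3(K)|}=a_j.$$

By Lemma 1, $b_1(N)=b_1(M)+\sum_{j\ge1}\dim A(V_j)$. If this number is positive, both sides of Theorem B vanish. If it is zero, Theorem A gives the result. ∎

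## 5. Proof of Theorem C

Here $X=G$, and the $T_j$ are the rings $\mathbb Z[\chi]$, one for each Galois class of characters. We write $a_\chi$ and $D_\chi$ for the corresponding factors.

**Alexander factors.** The group $\mathbb Z[\chi]^{G_e}$ is $0$ if $e\subset L_\chi$, and is all of $\mathbb Z[\chi]$ otherwise. The group $\pi_1(M\setminus L_\chi)$ is obtained from $\pi$ by killing the meridians of the edges outside $L_\chi$. Thus

$$A(\mathbb Z[\chi])=H_1(M\setminus L_\chi;\mathbb Z[\chi]).$$

For $\chi\ne1$, the Fox matrix evaluated at $\chi$ presents the direct sum of this module and a projective module of rank one. Since $\mathbb Z[\chi]$ is a Dedekind domain, $A(\mathbb Z[\chi])$ has rank $b_\chi$ and its torsion has order $\mathrm{Norm}(\mathfrak E_\chi)$. This also gives the formula for $b_1(N)$.

For $T=\mathbb Z[\chi]$, both $T_G$ and $(V/T)^G$ have order $\Phi_\chi(1)$. If $L_\chi\neq\emptyset$, then $V^{G_v}=0$ for some $v$, so $W(T)=0$. Otherwise $W(T)=(V/T)^G$. Therefore

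$$a_\chi=\mathrm{Norm}(\mathfrak E_\chi)/\Phi_\chi(1)^{\varepsilon_\chi}.$$

**Lattice factors.** The inner product on $\mathbb Q(\chi)$ is $|G|^{-1}\mathrm{Tr}(x\bar y)$. So the dual lattice of $\mathbb Z[\chi]$ is an ideal $\mathfrak f$ of norm $|G|^{[\mathbb Q(\chi):\mathbb Q]}/|\mathrm{disc}\,\mathbb Q(\chi)|$. Since $\mathfrak f$ is invertible, $P^+(\mathfrak f)=\mathfrak fP^+(\mathbb Z[\chi])$. Hence

$$D_\chi=\mathrm{Norm}(\mathfrak f)^{b_\chi}/c_\chi.$$

**Vertex factor.** Let $\gamma_j$ be the Gram determinant of $T_j$. The coset sums form an orthogonal basis of $\mathbb Z[G]^H$, so

$$\iota(H)^2=|H|^{|G|/|H|}\Big/\prod_{j:\ H\text{ acts trivially on }V_j}\gamma_j.$$

Count each edge at both of its ends. This writes $\kappa^2$ as a product over the vertices. A bivalent vertex contributes $1$, and a trivalent vertex contributes

$$\frac{\iota(G_{e_1})\,\iota(G_{e_2})\,\iota(G_{e_3})}{\iota(1)\,\iota(G_v)^2}.$$

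A character is either trivial on $G_v$, or trivial on exactly one of the three groups $G_{e_i}$. In both cases its factor $\gamma_j$ cancels. What remains is $2^{3|G|/4}/4^{|G|/4}=2^{|G|/4}$. Thus $\kappa=2^{v_3|G|/8}$, and Theorem C follows from Theorem A. ∎

### The factors with $b_\chi=0$

Suppose first that $L_\chi\ne\emptyset$. Take a presentation of $\pi_1(M\setminus L_\chi)$ with generators $x_1,\dots,x_g$ and $g-1$ relators. Let $F_k$ be the minor of the Fox matrix that omits column $k$.

At $\chi$, the kernel of the matrix is spanned by $(\chi(x_k)-1)_k$. The vector of signed maximal minors lies in this kernel, so $\chi(F_k)=\pm\tau_\chi(\chi(x_k)-1)$ for a scalar $\tau_\chi\neq0$. The elements $\chi(x_k)-1$ generate an ideal of norm $\Phi_\chi(1)$. Therefore

$$a_\chi=|\mathrm{Norm}\,\tau_\chi|,\qquad\tau_\chi=\pm\frac{\chi(F_k)}{\chi(x_k)-1}\quad\text{whenever }\chi(x_k)\ne1.\tag{4}$$

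If $L_\chi=\emptyset$, use the cell structure of a Heegaard splitting. The Fox matrix is then square. With suitable lifts, the boundary of the 3-cell has entries $y_l-1$, where the $y_l$ generate $\pi_1(M)$. Let $F_{lk}$ be the minor that omits row $l$ and column $k$. The same argument, applied to both rows and columns, gives

$$a_\chi=|\mathrm{Norm}\,\tau_\chi|,\qquad\tau_\chi=\pm\frac{\chi(F_{lk})}{(\chi(x_k)-1)(\chi(y_l)-1)}\tag{5}$$

whenever the denominator is nonzero.

In an integral homology sphere, $F_k/(x_k-1)$ is, up to a unit, the Alexander polynomial of $L_\chi$ if $L_\chi$ has several components. For a knot it is $\Delta(t)/(t-1)$. So Theorem C contains (1).

## 6. Proof of Theorem D

As in [TU], we use a theorem of Monsky [Mo, Theorem 5.6]. We need only the following special case. Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$.

> Let $\Sigma$ be a set of finite-order characters of $\mathbb Z_p^r$. Suppose it is a finite union of sets, each defined by finitely many conditions $\chi(\gamma)=1$ or $\chi(\gamma)\ne1$, with $\gamma\in\mathbb Z_p^r$. Let $F\in\mathbb Z_p[[\mathbb Z_p^r]]$ vanish nowhere on $\Sigma$. Then, for large $n$,
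> $$\sum_{\chi\in\Sigma,\ \chi^{p^n}=1}\mathrm{ord}_p\,\chi(F)$$
> is a rational polynomial in $p^n$ and $n$, of total degree at most $r$ and degree at most $1$ in $n$.

Apply Theorem C with $\Gamma=L$ and $G=G_n=(\mathbb Z/p^n)^r$. Since $b_1(N_n)$ is bounded, there is an $n_0$ such that $b_\chi=0$ whenever $\chi^{p^{n_0}}\ne1$. Let $n\ge n_0$.

The characters with $\chi^{p^{n_0}}=1$ contribute a constant to $e_n$, as does $|\mathrm{Tor}\,H_1(M)|$. The factor $|G_n|^{1-b_1(N_n)}$ contributes a linear function of $n$.

Fix a presentation as in (4) or (5) for each sublink of $L$. Partition the remaining characters according to the sublink $L_\chi$ and the least indices $k,l$ for which the denominator is nonzero. This gives finitely many Galois-stable sets of the kind in Monsky's theorem. Lift the numerators and denominators to $\mathbb Z[\pi]$ and apply $\phi$. Monsky's theorem shows that the total contribution of these characters has the required form.

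It remains to treat the index $Q=Q_n$. By Shapiro's lemma, $A(\mathbb Z[G_n])=H_1(N_n)$, compatibly with the covering maps. In (3), only characters of $G_{n_0}$ contribute to the torsion-free target. So the map in (3) factors through $H_1(N_{n_0})/\mathrm{Tor}$, and

$$Q_n=Q_{n_0}\cdot[H_1(N_{n_0})/\mathrm{Tor}:\text{image of }H_1(N_n)].$$

Put $\Pi_n=\phi^{-1}(p^n\mathbb Z_p^r)$. This group surjects onto $H_1(N_n)$. Let $K$ be the kernel of $\Pi_{n_0}\to H_1(N_{n_0})/\mathrm{Tor}$. The last index equals

$$|\Pi_{n_0}/K\Pi_n|=|B/p^{n-n_0}B|,\qquad\text{where }B=p^{n_0}\mathbb Z_p^r\big/\overline{\phi(K)}.$$

Since $B$ is a finitely generated $\mathbb Z_p$-module, $\mathrm{ord}_pQ_n$ is an affine function of $n$ for large $n$. ∎

## 7. Proof of Theorem E

Fix a prime $p$ and $f\in\mathbb Z[t_1^{\pm1},t_2^{\pm1}]$. A bar denotes the involution that inverts group elements. We use the classical clasp construction (cf. [Lv]).

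Let $O\subset S^3$ be the two-component unlink, with meridians $\mu_1,\mu_2$ mapping to $t_1,t_2$. Take a three-component unlink $J_1\cup J_2\cup J_3$ in a ball disjoint from $O$. Push fingers out of $J_1$ along arcs in $S^3\setminus O$, and clasp them with $J_2$ or $J_3$. Each clasp adds a freely chosen signed monomial to an equivariant linking number. Each $J_i$ still bounds an embedded disc disjoint from $O$. With the framings given by these discs, we can therefore realize the equivariant linking matrix

$$\Theta=\begin{pmatrix}0&p&f\\p&0&0\\\bar f&0&0\end{pmatrix}.$$

Replace each $J_i$ by two oppositely oriented parallel copies, using this framing. Together with $O$, these form an eight-component link $L(f)$.

Let $G$ be a finite abelian group generated by elements $t_1,t_2,t$, with $t\ne1$. Send $\mu_i$ to $t_i$ and the other six meridians to $t$. Let $N$ be the resulting branched cover. For $g\in G$, let $\nu_g$ be the sum of the elements of $\langle g\rangle$, and put $R=\mathbb Z[G]/(\nu_t)$.

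**Lemma 3.** $\;|\mathrm{Tor}\,H_1(N)|=|R/(p,f)|^2\,|R/(t-1)|^2$.

*Proof.* For a based space $Z$ with a map $\pi_1Z\to G$, write $\mathcal A(Z)=H_1(Z,*;\mathbb Z[G])$. The module $\mathcal A(S^3\setminus O)$ is free on $\mu_1,\mu_2$.

Now let $Z$ be the exterior of $O\cup J_1\cup J_2\cup J_3$, and let $z_i,\lambda_i$ be the meridian and longitude of $J_i$. Both map to $1\in G$. All lifts of the $J_i$ bound discs, so they have intersection number zero with every 2-cycle. The sequence of the pair therefore gives

$$0\to\mathbb Z[G]^3\to\mathcal A(Z)\to\mathcal A(S^3\setminus O)\to0.$$

Thus $\mathcal A(Z)$ is free on $\mu_1,\mu_2,z_1,z_2,z_3$. The punctured discs give $\lambda_i=\sum_k\Theta_{ik}z_k$.

The exterior of $L(f)$ is obtained from $Z$ by attaching three copies of (pair of pants)$\times S^1$. Each adds a generator $m_i$, which maps to $t$, and the relator $[m_i,\lambda_i]$. The meridians of the two copies of $J_i$ are $m_i$ and $z_i^{-1}m_i$. By Fox calculus,

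$$\mathcal A(S^3\setminus L(f))=\Big\langle\mu_1,\mu_2,m_i,z_i\ \Big|\ (t-1)\sum_k\Theta_{ik}z_k=0\quad(i=1,2,3)\Big\rangle,\tag{6}$$

and these two meridians have classes $m_i$ and $m_i-z_i$.

Filling in the branch set kills $\nu_{t_1}\mu_1$, $\nu_{t_2}\mu_2$, $\nu_tm_i$ and $\nu_t(m_i-z_i)$. The result is $H_1(N,X)$, which has the same torsion as $H_1(N)$. Each $\mathbb Z[G]/(\nu_g)$ is torsion-free. Hence

$$\mathrm{Tor}\,H_1(N)=\mathrm{Tor\,coker}\big((t-1)\Theta:R^3\to R^3\big).$$

The image of $\Theta$ spans a free $R\otimes\mathbb Q$-module of rank $2$, and $t-1$ is invertible in $R\otimes\mathbb Q$. So the image of $(t-1)\Theta$ has index $|R/(t-1)|^2$ in the image of $\Theta$.

Finally, $\mathrm{coker}\,\Theta=R/(p,\bar f)\oplus R^2/R\cdot(p,f)$. The first summand has order $|R/(p,f)|$. The torsion of the second is

$$\{c\in R\otimes\mathbb Q:\ pc,\,fc\in R\}/R\;\cong\;\ker(f:R/p\to R/p),$$

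which has the same order. ∎

**Proof of part 1.** Take $p=2$, $G=\langle t,t_1\rangle\cong(\mathbb Z/2)^2$ and $t_2=t_1$. Then $R=\mathbb Z[t_1]/(t_1^2-1)$, with $t=-1$. Lemma 3 gives torsion order $256$ for $f=0$, and $64$ for $f=t_1-1$.

For $\chi\ne1$, evaluate (6) at $\chi$ and kill the meridians on which $\chi$ is trivial. This presents $H_1(S^3\setminus L_\chi;\mathbb Z[\chi])\oplus\mathbb Z$.

- If $\chi(t)=1$, all $z_i$ are killed, and $f$ disappears from the presentation.
- If $\chi(t)=-1$, then $\chi(f)$ is even for both choices of $f$. It can be cleared from $\Theta$ by row and column operations.

So these groups agree for the two links, and hence so do $b_\chi$ and $\mathfrak E_\chi$. For both links, $\varepsilon_\chi=1$ for all $\chi\ne1$.

It remains to compare $c_\chi$. The lattice $P^+(\mathbb Z[\chi])$ is represented by the integral cocycles that vanish on the meridians with $\chi=1$. The lattice $P^-(\mathbb Z[\chi])$ is represented by those that are also even on the other meridians. Since meridians generate $\pi$, we get $P^-=2P^+$. Thus $c_\chi=2^{b_\chi}$ for both links. ∎

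**Proof of part 2.** Take $G=\langle t_1,t_2\rangle\cong(\mathbb Z/q)^2$, with $q=p^n$ and $t=t_1$. These covers form a $\mathbb Z_p^2$-tower. Put

$$x=t_1-1,\qquad y=t_2-1,\qquad s=p+1,\qquad f=x^s-y^s.$$

This choice adapts Cuoco and Monsky's example [CM] of an abstract Iwasawa module with non-polynomial growth. We have

$$|R/(t-1)|=q^q,\qquad R/(p,f)=\mathcal O/(x^{q-1},y^q),\quad\text{where }\mathcal O=\mathbb F_p[x,y]/(x^s-y^s).$$

Write $q=ks+a$, with $a=1$ for even $n$ and $a=p$ for odd $n$. In $\mathcal O$,

$$(x^{q-1},y^q)=x^{ks}(x^{a-1},y^a).$$

The element $x$ is a non-zero-divisor with $\dim\mathcal O/(x)=s$. Also $\dim\mathcal O/(x^{a-1},y^a)=a(a-1)$. Thus

$$\dim_{\mathbb F_p}R/(p,f)=s(q-a)+a(a-1)=(p+1)q-\begin{cases}p+1,&n\text{ even},\\2p,&n\text{ odd}.\end{cases}$$

Lemma 3 now gives the stated value of $e_n$. The sequence $e_n-2(n+p+1)p^n$ is bounded but not eventually constant, whereas a bounded polynomial in $p^n$ and $n$ is constant. ∎
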